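\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\uad}{u^{\alpha,\delta}}
\newcommand{\El}{\underline{E}}
\newcommand{\eps}{\varepsilon}

\title{Exact convergence rates and necessary source conditions for Tikhonov regularization with sparsity constraints}
\author{Claude}
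\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case error of Tikhonov regularization with a weighted $\ell^p$ penalty, $0<p\leq 2$, whenever the minimal solutions are sparse. The operator is only assumed to be linear and bounded; no source condition and no injectivity is needed.

For $1<p\leq 2$ the error in the norm of the penalty is equivalent to an explicit function of the noise level $\delta$. It is of order $\delta^{2\nu/(2\nu+p-1)}$ if and only if a source condition of order $\nu\in(0,1]$ holds, and it saturates at $\delta^{2/(p+1)}$ unless the operator has closed range. For solutions which are not sparse we determine the error in the Bregman distance.

For $p=1$ the rate is linear if and only if all minimal solutions are sparse. For $0<p<1$ their sparsity again gives the linear rate, and for $p=0$ the method converges either linearly or not at all.
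\end{abstract}

\section{Introduction}
\label{sec:introduction}

We study the equation $Ku=g^+$, where $K:\ell^2\to Y$ is a bounded linear operator into a real Hilbert space and only an approximation $g^\delta$ with $\norm{g^\delta-g^+}_Y\leq\delta$ is available. Typically $u$ holds the coefficients of the unknown in a basis or frame. As proposed by Daubechies, Defrise and De Mol~\cite{DDD}, the solution is approximated by a minimizer $\uad$ of
\begin{equation}\label{eq:psi}
\Psi(u)=\norm{Ku-g^\delta}_Y^2+\alpha J(u),\qquad J(u)=\sum_k w_k|u_k|^p,
\end{equation}
with $\alpha>0$, weights $w_k\geq w_0>0$ and $0<p\leq2$. We assume throughout that $g^+\neq0$ and that there is a solution with finite penalty. The solutions with the smallest penalty are called \emph{minimal}, and $S$ denotes the set of them. A sequence is \emph{sparse} if its support is finite.

Lorenz~\cite{Lorenz} proved the rate $\sqrt\delta$ under a source condition. It holds in the 2-norm for $1<p\leq2$. For $p=1$ it holds in the 1-norm if the solution is sparse and $K$ is injective on sparse sequences, which is called the FBI property. Grasmair, Haltmeier and Scherzer~\cite{GHS08} obtained $\delta^{1/p}$ in the 2-norm for sparse solutions and $1\leq p\leq 2$, again from a source condition and the FBI property. For $p=1$ they later showed that a source condition together with a restricted injectivity characterizes linear convergence~\cite{GHS11}. Flemming and Gerth~\cite{FG} removed the source condition for injective $K$ and asked whether injectivity can be removed too. For $0<p<1$ linear rates were found in~\cite{BL,Grasmair10}.

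Less is known for $1<p<2$. There are upper bounds of higher order in the Bregman distance~\cite{NHHKT,Grasmair13,Grasmair20}, but Grasmair~\cite{Grasmair20} left open what fractional source conditions yield for sparse solutions. For $p=2$ the converse and saturation theorems of Neubauer~\cite{Neubauer} describe the H\"older rates completely. Outside Hilbert space, converse results are available for a skewed Bregman distance~\cite{Flemming18}, for rates in the image space~\cite{Miller}, and for $p=1$ when $\norm{Ku}_Y$ is equivalent to a weighted 2-norm~\cite{MH}. Flemming~\cite{Flemming18} asked for converse results in norm or in the ordinary Bregman distance.

Our aim is to bound the error from both sides for every operator. With distances taken in $\norm{u}_{p,w}=J(u)^{1/p}$, we put
\begin{equation}\label{eq:errors}
\begin{split}
E(\delta)&=\inf_{\alpha>0}\ \sup_{g^\delta}\ \sup_{\uad}\ \dist(\uad,S),\\
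\El(\delta)&=\sup_{g^\delta}\ \inf_{\alpha>0}\ \inf_{\uad}\ \dist(\uad,S).
\end{split}
\end{equation}
Here $g^\delta$ runs over all data with noise level $\delta$ and $\uad$ over all minimizers. Thus $E$ is the error of the best a priori parameter choice, while no parameter choice of any kind can do better than $\El\leq E$. We show that these two quantities are equivalent, and we find their order, as soon as the minimal solutions are sparse.

The sections are arranged by the exponent $p$, after the tools have been prepared in Section~\ref{sec:prelim}. Section~\ref{sec:p>1} gives the exact rate for $1<p\leq2$ (Theorem~\ref{thm:exact}), the resulting converse and saturation theorem (Theorem~\ref{thm:hoelder}), and the exact rate in the Bregman distance for arbitrary solutions (Theorem~\ref{thm:bregman}). This settles Grasmair's problem and, for $\ell^p$ penalties and linear operators, that of Flemming. Section~\ref{sec:p=1} removes both the source condition and the injectivity for $p=1$ (Theorem~\ref{thm:p1}), which answers the question of Flemming and Gerth for sparse solutions. Section~\ref{sec:p<1} completes the range with $0\leq p<1$, and Section~\ref{sec:conclusions} lists what remains open.

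\paragraph{Notation.}
The space $\ell^p_w$ consists of the sequences with $J(u)<\infty$. Since $p\leq2$ we have $\norm{u}_2\leq w_0^{-1/p}\norm{u}_{p,w}$. We write $\scp{u}{v}=\sum u_kv_k$, and $e_k$ are the unit sequences. For a set $I$ of indices, $u_I$ agrees with $u$ on $I$ and vanishes elsewhere, and $\R^I$ is the space of sequences supported in the finite set $I$. Functions are applied to sequences entry by entry, and $\Sgn$ is the sign with $\Sgn(0)=[-1,1]$. Positive constants $c,C$ may change from line to line. They may depend on $K$, $w$, $p$ and $g^+$, but not on $\alpha$, $\delta$ or $g^\delta$. We write $f\asymp g$ if $cg(\delta)\leq f(\delta)\leq Cg(\delta)$ for all small $\delta$.

\section{Preliminary results}
\label{sec:prelim}

Existence and convergence of the minimizers are well known.

\begin{theorem}[\cite{GHS08} for $p\geq1$, \cite{Grasmair10} for $p<1$]\label{thm:conv}
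Let $0<p\leq2$. Then $S\neq\emptyset$ and $\Psi$ has a minimizer. If $\delta_n\to0$, $\alpha_n\to0$ and $\delta_n^2/\alpha_n\to0$, then every sequence of corresponding minimizers has a subsequence which converges in $\ell^p_w$ to an element of $S$.
\end{theorem}

No exponent gives more than a linear rate.

\begin{lemma}\label{lem:linear}
For $0<p\leq2$ and $\delta\leq\norm{g^+}_Y$ we have $\El(\delta)\geq c\delta$.
\end{lemma}
\begin{proof}
Take $g^\delta=(1-\delta/\norm{g^+}_Y)g^+$ and a minimizer $u$ for any $\alpha$. Since $J(tu)\leq J(u)$ for $t\in[0,1]$, the function $\norm{tKu-g^\delta}_Y^2$ attains its minimum over $[0,1]$ at $t=1$. Hence $\norm{Ku}_Y^2\leq\scp{Ku}{g^\delta}_Y$, and so $\norm{Ku}_Y\leq\norm{g^+}_Y-\delta$. Thus $\norm{K(u-v)}_Y\geq\delta$ for every solution $v$.
\end{proof}

From now until the end of Section~\ref{sec:p>1} let $1<p\leq2$. We write $X=\ell^p_w$, $\norm{\cdot}$ for its norm and $\norm{\cdot}_*$ for the dual norm with respect to $\scp{\cdot}{\cdot}$. The operator $L=K^*K:X\to X^*$ satisfies $\scp{Lv}{z}=\scp{Kv}{Kz}_Y$, and in particular
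\begin{equation}\label{eq:KL}
\norm{Kz}_Y^2\leq\norm{z}\norm{Lz}_*.
\end{equation}
By strict convexity $S$ has a single element $u^+\neq0$. We put
\[
\xi=J'(u^+)=pw\sgn(u^+)|u^+|^{p-1},\qquad D(h)=J(u^++h)-J(u^+)-\scp{\xi}{h},
\]
so that $D(h)$ is the Bregman distance between $u^++h$ and $u^+$. Since $u^+$ is minimal, $\xi$ vanishes on the kernel of $K$ in $X$. This kernel is the annihilator of $LX$ and $X$ is reflexive, so $\xi$ lies in the closure of $LX$.

The following inequalities are standard.

\begin{lemma}\label{lem:D}
For $h\in X$ we have $\norm{D'(h)}_*\leq4\norm{h}^{p-1}$ and $0\leq D(h)\leq4\norm{h}^p$. With constants depending only on $p$,
\begin{equation}\label{eq:doubling}
D(-h)\leq CD(h),\qquad c\lambda^pD(h)\leq D(\lambda h)\leq C\lambda^2D(h)\quad(\lambda\geq1).
\end{equation}
\end{lemma}
\begin{proof}
The function $\sgn(t)|t|^{p-1}$ is H\"older continuous with exponent $p-1$ and constant $2$. Hence $|D'(h)_k|\leq4w_k|h_k|^{p-1}$, which is the first claim. Convexity gives $0\leq D(h)\leq\scp{D'(h)}{h}$. Next, the quotient
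\[
\frac{|s+t|^p-|s|^p-p\sgn(s)|s|^{p-1}t}{(|s|+|t|)^{p-2}t^2}
\]
is homogeneous of degree zero. On $|s|+|t|=1$ it is positive and continuous for $t\neq0$, and it tends to $p(p-1)/2$ as $t\to0$. So $D(h)$ lies between two multiples of $\sum w_k(|u^+_k|+|h_k|)^{p-2}h_k^2$, and this sum satisfies~\eqref{eq:doubling}.
\end{proof}

In the next two lemmas $|\cdot|$ is any equivalent norm on $X$ and $|\cdot|_*$ is its dual norm.

\begin{lemma}\label{lem:separation}
Let $\zeta\in X^*$ and $r,s\geq0$. Then $\scp{\zeta}{z}\leq r|Lz|_*+s|z|$ for all $z\in X$ if and only if $\zeta=Lv+\eta$ with $|v|\leq r$ and $|\eta|_*\leq s$.
\end{lemma}
\begin{proof}
The set of all such $Lv+\eta$ is convex and weakly compact, and its support function is $r|Lz|_*+s|z|$. The claim follows from the Hahn--Banach theorem.
\end{proof}

The second lemma will produce one regularization parameter which suits all data at once.

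\begin{lemma}\label{lem:parameter}
Let $\delta,r,s>0$ be such that every $z\in X$ satisfies
\[
\delta\norm{Kz}_Y\leq r|Lz|_*\qquad\text{or}\qquad|\scp{\xi}{z}|\leq s|z|.
\]
Then there is $a>0$ such that for all $z\in X$
\[
\max\{\delta\norm{Kz}_Y,\ a|\scp{\xi}{z}|\}\leq3\bigl(r|Lz|_*+as|z|\bigr).
\]
\end{lemma}
\begin{proof}
Put $N_a(z)=r|Lz|_*+as|z|$. Let $\mathcal A$ be the set of $a>0$ with $a|\scp{\xi}{z}|\leq3N_a(z)$ for all $z$, and $\mathcal B$ the set of $a>0$ with $\delta\norm{Kz}_Y\leq3N_a(z)$ for all $z$. Both sets are closed in $(0,\infty)$. All large $a$ belong to $\mathcal B$. Since $\xi\in\overline{LX}$, we can write $\xi=Lv+\eta$ with $|\eta|_*\leq s$, and then all $a$ with $a|v|\leq r$ belong to $\mathcal A$. As $(0,\infty)$ is connected, it suffices to show that $\mathcal A\cup\mathcal B=(0,\infty)$.

Suppose that $a$ lies in neither set. Then there are $z_1,z_2$ with $N_a(z_1)=N_a(z_2)=1$, $a|\scp{\xi}{z_1}|>3$ and $\delta\norm{Kz_2}_Y>3$. By assumption,
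\[
\min\{\delta\norm{Kz}_Y,\ a|\scp{\xi}{z}|\}\leq N_a(z)\quad\text{for all }z.
\]
Hence $\delta\norm{Kz_1}_Y\leq1$ and $a|\scp{\xi}{z_2}|\leq1$. For $z=z_1+z_2$ both entries of the minimum then exceed $2$, while $N_a(z)\leq2$. This is a contradiction.
\end{proof}

The classical proof of saturation uses singular vectors with small singular values. The last lemma provides a substitute for them in $X$.

\begin{lemma}\label{lem:singular}
If $KX$ is not closed, there are arbitrarily small $\beta>0$ and $z\in X$ with $Kz\neq0$ such that
\[
\sqrt\beta\,\norm{z}\leq8\norm{Kz}_Y,\qquad\norm{Lz}_*\leq25\sqrt\beta\,\norm{Kz}_Y.
\]
\end{lemma}
\begin{proof}
Fix $\beta_0>0$. By the closed range theorem there is $y\in KX$ with $\norm{y}_Y=1$ and $\norm{K^*y}_*^2\leq\beta_0/2$. Let $V(b)$ be the minimum of $\norm{Kv-y}_Y^2+b\norm{v}^2$ over $X$, and let $v_b$ attain it. The optimality condition gives $\norm{K^*(y-Kv_b)}_*=b\norm{v_b}$. The function $V$ is concave, $V\leq1$, and $V(b)=\bigO(b)$ because $y\in KX$. Moreover
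\[
V(\beta_0)\geq\inf_v\bigl(1-2\norm{K^*y}_*\norm{v}+\beta_0\norm{v}^2\bigr)\geq\tfrac12.
\]
Therefore $V(b)/\sqrt b$ attains its maximum over $(0,\infty)$ at some $\beta\leq4\beta_0$.

Put $m=V(\beta)$, $v=v_{\beta/16}$ and $\tilde v=v_{16\beta}$. From $V(\beta/16)\leq m/4$ and $V(16\beta)\leq4m$ we get
\[
\norm{Kv-y}_Y^2\leq\frac m4,\qquad\norm{v}^2\leq\frac{4m}\beta,\qquad\norm{\tilde v}^2\leq\frac m{4\beta},
\]
and $\norm{K\tilde v-y}_Y^2\geq m-\beta\norm{\tilde v}^2\geq3m/4$. Hence $z=v-\tilde v$ satisfies $\norm{Kz}_Y\geq\sqrt m/3$, $\norm{z}\leq\frac52\sqrt{m/\beta}$ and
\[
\norm{Lz}_*\leq\tfrac\beta{16}\norm{v}+16\beta\norm{\tilde v}\leq\tfrac{65}8\sqrt{\beta m}.\qedhere
\]
\end{proof}

\section{Regularization with $1<p\leq2$}
\label{sec:p>1}

In this range the rate is given by the function
\begin{equation}\label{eq:Phi}
\Phi(\delta)=\sup_{z\in X,\ Kz\neq0}\ \min\Biggl\{\biggl(\frac{|\scp{\xi}{z}|}{\norm{z}}\biggr)^{\frac1{p-1}},\ \ \delta\,\frac{\norm{Kz}_Y}{\norm{K^*Kz}_*}\Biggr\}.
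\end{equation}
The first entry measures the error made by suppressing the direction $z$, and the second the error made by resolving it from noisy data.

\begin{theorem}\label{thm:exact}
Let $1<p\leq2$. Then $\El(\delta)\geq4^{-1/(p-1)}\Phi(\delta)$ for all $\delta>0$. If $u^+$ is sparse, or if $p=2$, then
\[
\El(\delta)\asymp E(\delta)\asymp\Phi(\delta).
\]
\end{theorem}

We write $a=\alpha/2$, $y=g^\delta-g^+$ and $h=\uad-u^+$. The optimality condition for~\eqref{eq:psi} becomes
\begin{equation}\label{eq:opt}
K^*y-a\xi=Lh+aD'(h).
\end{equation}
The lower bounds and the upper bounds each rest on one consequence of it.

\begin{lemma}\label{lem:bad}
Let $Kz\neq0$, $\scp{\xi}{z}\geq0$ and $y=-\delta Kz/\norm{Kz}_Y$. Then for every $\alpha>0$
\[
\delta\norm{Kz}_Y\leq|\scp{Lz}{h}|\qquad\text{or}\qquad\scp{\xi}{z}\leq-\scp{D'(h)}{z}.
\]
\end{lemma}
\begin{proof}
Pairing~\eqref{eq:opt} with $-z$ gives $\delta\norm{Kz}_Y+a\scp{\xi}{z}=-\scp{Lz}{h}-a\scp{D'(h)}{z}$.
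\end{proof}

\begin{lemma}\label{lem:basic}
Let $|\cdot|$ be an equivalent norm on $X$ and suppose that
\[
\max\{\delta\norm{Kz}_Y,\ a|\scp{\xi}{z}|\}\leq r|Lz|_*+as|z|\quad\text{for all }z\in X.
\]
Then for all data with noise level $\delta$ there is $v$ with $|v|\leq2r$ and
\[
a^{-1}\norm{K(h-v)}_Y^2+D(h)\leq D(v)+2s(|h|+2r).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:separation} we have $K^*y-a\xi=Lv+a\eta$ with $|v|\leq2r$ and $|\eta|_*\leq2s$. So~\eqref{eq:opt} reads $a^{-1}L(h-v)+D'(h)=\eta$. Pair this with $h-v$ and use $\scp{D'(h)}{h-v}\geq D(h)-D(v)$.
\end{proof}

Comparing $\uad$ with a shifted solution $u^++v$ is a familiar way to obtain rates of higher order, see e.g.~\cite{NHHKT}. To pass to the norm we split $h$ along the support of $u^+$, as in~\cite{Lorenz,GHS08}. The optimality condition takes the place of the injectivity assumed there.

\begin{proposition}\label{prop:upper}
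Let $u^+$ be sparse or $p=2$, and let $M\geq1$. There are $C,\eps_0>0$ with the following property. If $0<\eps\leq\eps_0$ and $a,\delta>0$ satisfy
\begin{equation}\label{eq:admissible}
\max\{\delta\norm{Kz}_Y,\ a|\scp{\xi}{z}|\}\leq M\bigl(\eps\norm{Lz}_*+a\eps^{p-1}\norm{z}\bigr)\quad\text{for all }z\in X,
\end{equation}
then $\norm{\uad-u^+}\leq C\eps$ for $\alpha=2a$ and all data with noise level $\delta$.
\end{proposition}
\begin{proof}
Let $\eps\leq1$. Lemmas~\ref{lem:basic} and~\ref{lem:D} give $v$ with $\norm{v}\leq2M\eps$ and
\begin{equation}\label{eq:energy}
a^{-1}\norm{K(h-v)}_Y^2+D(h)\leq C\eps^{p-1}(\eps+\norm{h}).
\end{equation}
For $p=2$ we have $D(h)=\norm{h}^2$ and the claim follows.

Now let $I=\supp u^+$ be finite. Since $D$ grows faster than linearly, \eqref{eq:energy} shows that $\norm{h}$ is bounded by a constant. We claim that
\begin{equation}\label{eq:split}
\norm{h}\leq C\bigl(\norm{Kh}_Y+\norm{h_{I^c}}\bigr).
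\end{equation}
Let $N$ be the kernel of $K$ in $\R^I$ and write $h_I=n+q$ with $n\in N$ and $q\perp N$. As $\R^I$ has finite dimension, $\norm{q}\leq C\norm{Kh_I}_Y\leq C(\norm{Kh}_Y+\norm{h_{I^c}})$. Pairing~\eqref{eq:opt} with $n$ gives $\scp{D'(h)}{n}=0$. For $k\in I$ we have $D'(h)_k=m_kh_k$, where $m_k$ is a difference quotient of $pw_k\sgn(t)|t|^{p-1}$ at $u^+_k\neq0$. It is a positive continuous function of $h_k$, so $c\leq m_k\leq C$. Thus $\sum m_kn_k^2=-\sum m_kn_kq_k$, which implies $\norm{n}\leq C\norm{q}$ and proves~\eqref{eq:split}.

Inserting $z=u^+$ in~\eqref{eq:admissible} gives $ap\norm{u^+}^p\leq C\eps+Ca\eps^{p-1}$. Hence $a\leq C\eps$ if $\eps_0$ is small. Put $x=1+\norm{h}/\eps$. Since $D(h)\geq\norm{h_{I^c}}^p$, estimate~\eqref{eq:energy} yields
\[
\norm{h_{I^c}}\leq C\eps x^{1/p},\qquad\norm{Kh}_Y\leq\norm{Kv}_Y+C(a\eps^px)^{1/2}\leq C\eps x^{1/2}.
\]
By~\eqref{eq:split} we obtain $x\leq C(x^{1/2}+x^{1/p})$. As $p>1$, this bounds $x$.
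\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $Kz\neq0$. After a change of sign we have $\scp{\xi}{z}\geq0$. For the data of Lemma~\ref{lem:bad} and every $\alpha$, Lemma~\ref{lem:D} gives
\[
\delta\norm{Kz}_Y\leq\norm{h}\norm{Lz}_*\qquad\text{or}\qquad\scp{\xi}{z}\leq4\norm{h}^{p-1}\norm{z}.
\]
This proves the lower bound. With Theorem~\ref{thm:conv} it shows that $\eps=\Phi(\delta)$ tends to zero as $\delta\to0$. Taking $z=u^+$ in~\eqref{eq:Phi} shows $\eps>0$.

By the definition of $\Phi$, the assumption of Lemma~\ref{lem:parameter} holds for the norm $\norm{\cdot}$ with $r=\eps$ and $s=\eps^{p-1}$. So~\eqref{eq:admissible} holds with $M=3$ for some $a$, and Proposition~\ref{prop:upper} gives $E(\delta)\leq C\Phi(\delta)$ for small $\delta$.
\end{proof}

We now identify the H\"older rates. For $0<\nu\leq1$ we say that the \emph{source condition of order $\nu$} holds if
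\begin{equation}\label{eq:sc}
|\scp{\xi}{z}|\leq C\norm{z}^{1-\nu}\norm{K^*Kz}_*^{\nu}\quad\text{for all }z\in X.
\end{equation}

\begin{theorem}\label{thm:hoelder}
Let $1<p\leq2$, and let $u^+$ be sparse or $p=2$. For $0<\nu\leq1$ and $\mu=\frac{2\nu}{2\nu+p-1}$ the following are equivalent.
\begin{enumerate}
\item[(a)] The source condition of order $\nu$ holds.
\item[(b)] For $\alpha\asymp\delta^{2-p\mu}$ we have $\norm{\uad-u^+}_{p,w}=\bigO(\delta^\mu)$, uniformly in the data.
\item[(c)] $\El(\delta)=\bigO(\delta^\mu)$.
\end{enumerate}
If $KX$ is closed, then $E(\delta)\asymp\delta$. Otherwise
\[
\limsup_{\delta\to0}\ \delta^{-2/(p+1)}\,\El(\delta)>0.
\]
For $p<2$ the range $KX$ is closed only if it has finite dimension.
\end{theorem}
\begin{proof}
\emph{(a) implies (b).} Put $\eps=\delta^\mu$, $a_0=\delta^2\eps^{-p}$, $A=\eps\norm{Lz}_*$ and $B=a_0\eps^{p-1}\norm{z}$. Since $\eps^{2\nu+p-1}=\delta^{2\nu}$, the inequalities~\eqref{eq:KL} and~\eqref{eq:sc} become
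\begin{equation}\label{eq:AB}
\delta\norm{Kz}_Y\leq\sqrt{AB},\qquad a_0|\scp{\xi}{z}|\leq CA^\nu B^{1-\nu}.
\end{equation}
So~\eqref{eq:admissible} holds with a fixed $M$ whenever $a\asymp a_0$, and Proposition~\ref{prop:upper} gives (b). Clearly (b) implies (c).

\emph{Consequences of (c).} By Theorem~\ref{thm:exact}, and since $\Phi$ is bounded, $\Phi(\delta)\leq C_0\delta^\mu$ for all $\delta>0$. Put $\eps=C_0\delta^\mu$ and $T=(\delta/\eps)^2$. As $\mu<1$, the number $T$ runs through $(0,\infty)$ together with $\delta$, and $\eps^{p-1}=C_1T^\nu$ with $C_1=C_0^{2\nu+p-1}$. Apply Lemma~\ref{lem:parameter} with $r=\eps$, $s=\eps^{p-1}$ and put $\tau=a\eps^{p-2}$. Thus for every $T>0$ there is $\tau>0$ such that for all $z$
\begin{align}
|\scp{\xi}{z}|&\leq3C_1T^\nu\bigl(\norm{z}+\tau^{-1}\norm{Lz}_*\bigr),\label{eq:i}\\
\sqrt T\,\norm{Kz}_Y&\leq3\bigl(\norm{Lz}_*+\tau\norm{z}\bigr).\label{eq:ii}
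\end{align}

\emph{(c) implies (a) for $\nu<1$.} Let $\kappa(t)=\sup\{\scp{\xi}{z}:\norm{z}\leq1,\ \norm{Lz}_*\leq t\}$. We claim that for $0<\lambda<1$ and $T>0$
\begin{equation}\label{eq:recursion}
\kappa(\lambda T)\leq19\lambda\,\kappa(T)+111C_1T^\nu.
\end{equation}
Let $\norm{z}\leq1$ and $\norm{Lz}_*\leq\lambda T$. If $\tau\geq\lambda T$, then~\eqref{eq:i} gives $\scp{\xi}{z}\leq6C_1T^\nu$. Let $\tau<\lambda T$. Then~\eqref{eq:ii} gives $\norm{Kz}_Y\leq6\lambda\sqrt T$. Using~\eqref{eq:ii} once more, we find for all $x\in X$
\[
\scp{Lz}{x}\leq\norm{Kz}_Y\norm{Kx}_Y\leq18\lambda\bigl(\norm{Lx}_*+\tau\norm{x}\bigr).
\]
By Lemma~\ref{lem:separation} there is $z_0$ with $\norm{z_0}\leq18\lambda$ and $\norm{L(z-z_0)}_*\leq18\lambda\tau$. Then $\norm{Lz_0}_*\leq19\lambda T$, and so $\scp{\xi}{z_0}\leq19\lambda\kappa(T)$. By~\eqref{eq:i} we also have $\scp{\xi}{z-z_0}\leq3C_1T^\nu(1+36\lambda)$. This proves~\eqref{eq:recursion}.

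Choose $\lambda$ with $19\lambda^{1-\nu}\leq1/2$. Then $f(t)=t^{-\nu}\kappa(t)$ satisfies $f(\lambda T)\leq f(T)/2+C$. Since $f\leq\norm{\xi}_*$ on $[1,\infty)$, iteration shows that $f$ is bounded on $(0,\infty)$. Taking $t=\norm{Lz}_*/\norm{z}$ gives~\eqref{eq:sc}.

\emph{The case $\nu=1$ and saturation.} Suppose first that $KX$ is not closed. Take $\beta$ and $z$ from Lemma~\ref{lem:singular} and put $T=99^2\beta$. Then~\eqref{eq:ii} gives $99\sqrt\beta\leq75\sqrt\beta+24\tau/\sqrt\beta$, that is, $\tau\geq\beta$. Now~\eqref{eq:i} shows for all $x\in X$
\[
|\scp{\xi}{x}|\leq3\cdot99^2\,C_0^{p+1}\bigl(\beta\norm{x}+\norm{Lx}_*\bigr),
\]
and $\beta\to0$ gives (a). This argument uses $\Phi(\delta)\leq C_0\delta^{2/(p+1)}$ only for small $\delta$. If $\El(\delta)=o(\delta^{2/(p+1)})$, it therefore applies to every $C_0>0$ and gives $\xi=0$, which contradicts $u^+\neq0$.

If $KX$ is closed, then $K^*$ maps $KX$ isomorphically onto $LX$. Hence $LX$ is closed, so $\xi\in LX$ and (a) holds with $\nu=1$. Also $\norm{Kz}_Y\leq C\norm{Lz}_*$, so $\Phi(\delta)\leq C\delta$, and Lemma~\ref{lem:linear} gives $E(\delta)\asymp\delta$. Finally, $X^*$ is isometric to $\ell^{p/(p-1)}$. For $p<2$ this space has no subspace isomorphic to $\ell^2$ \cite[Section~2.a]{LT}, so the Hilbert space $KX$ has finite dimension.
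\end{proof}

The following remarks relate the two theorems to earlier work and show their limits.

\begin{remark}[Other forms of the source condition]\label{rem:forms}
By Lemma~\ref{lem:separation}, condition~\eqref{eq:sc} means $\xi\in K^*KX$ if $\nu=1$. For $\nu<1$ it means that $\xi$ lies in the real interpolation space $(X^*,K^*KX)_{\nu,\infty}$. In Hilbert space such conditions were studied in~\cite{Andreev,AEHQS}. If $\nu\leq1/2$ and $\xi=(K^*K)^\nu\omega$ with $\omega\in\ell^2$, the interpolation inequality gives
\[
|\scp{\xi}{z}|\leq\norm{\omega}_2\norm{z}_2^{1-2\nu}\norm{Kz}_Y^{2\nu},
\]
and~\eqref{eq:sc} follows from~\eqref{eq:KL}. In particular, the condition $\xi\in\range K^*$ of~\cite{Lorenz,GHS08} implies the source condition of order $1/2$.
\end{remark}

\begin{remark}[The results of \cite{GHS08,Grasmair20,Neubauer}]
For $\nu=1/2$, Theorem~\ref{thm:hoelder} gives the rate $\delta^{1/p}$ of~\cite{GHS08}. The FBI property is no longer needed, and the source condition is weakened to one which is also necessary. For $p=2$ the theorem reduces to the results of~\cite{Neubauer}.

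From $\xi\in\range(K^*K)^\nu$ with $\nu\leq1/2$, Grasmair~\cite{Grasmair20} derived the rate $\delta^{2\nu/(2\nu+1)}$ and asked what sparsity adds. By Remark~\ref{rem:forms} it raises the exponent to $2\nu/(2\nu+p-1)$, and the next remark shows that this is optimal. The same exponent occurs in~\cite{Grasmair20} for penalties whose Bregman distance dominates the $p$-th power of the norm. For $p<2$ our penalty $J$ does not have this property.
\end{remark}

\begin{remark}[The exponents are optimal in the 2-norm]\label{rem:2norm}
The upper bounds carry over to the weaker 2-norm, and their exponents cannot be improved there. Let $w_k=1$ and $d_k=\sqrt3\,2^{-k}$ for $k\geq1$, so that $\norm{d}_2=1$. Let $H$ be the reflection of $\ell^2$ along $e_1-d$, which exchanges $e_1$ and $d$. It is bounded on $\ell^1$ and on $\ell^\infty$. Put $K=\diag(\sigma_k)H$ with a bounded positive sequence $(\sigma_k)$, and $u^+=e_1$.

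The vectors $z_k=He_k$ are bounded in $\ell^1$. They satisfy $\norm{Kz_k}_Y=\sigma_k$, $Lz_k=\sigma_k^2z_k$ and $\scp{\xi}{z_k}=pd_k$. So Lemma~\ref{lem:bad} provides data for which, whatever $\alpha$ is,
\[
\norm{h}_2\geq\norm{h}_\infty\geq c\min\bigl\{\delta/\sigma_k,\ d_k^{1/(p-1)}\bigr\}.
\]
Choose $\sigma_k^{2\nu}=k^2d_k$. Then $\xi=(K^*K)^\nu\omega$ with $\omega=pH(k^{-2})_k$. Condition~\eqref{eq:sc} holds as well, because
\[
|\scp{\xi}{z}|\leq p\sum_kk^{-2}\sigma_k^{2\nu}|(Hz)_k|\leq C\norm{Hz}_\infty^{1-\nu}\norm{HLz}_\infty^\nu.
\]
At $\delta=\sigma_kd_k^{1/(p-1)}$ the error in the 2-norm is at least $c\,\delta^\mu|\log\delta|^{-\mu/\nu}$. If instead $\sigma_k$ decays fast enough, the convergence is arbitrarily slow, although $K$ is injective and $u^+$ has a single nonzero entry.
\end{remark}

\begin{remark}[Sparsity cannot be omitted for $p<2$]\label{rem:nonsparse}
Let $w_k=1$, $f_j=e_{2j-1}+e_{2j}$, $\tilde f_j=e_{2j-1}-e_{2j}$ and $\sigma_j=2^{-j^2}$. Define $K$ on $\ell^2$ by $Kf_j=f_j$ and $K\tilde f_j=\sigma_j\tilde f_j$, and let $u^+=\sum_{j\geq1}2^{-j}f_j$. Then $\xi=L\xi$ and $\xi\in X$, so~\eqref{eq:sc} holds with $\nu=1$. Distinguishing $A\geq B$ and $A<B$ in~\eqref{eq:AB} shows $\Phi(\delta)=\bigO(\delta^{2/(p+1)})$.

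Apply Lemma~\ref{lem:bad} to $z=\tilde f_j+\sigma_j^2f_1$ with $j\geq2$. We have $\norm{Kz}_Y\geq\sigma_j$, $\norm{Lz}_*\leq C\sigma_j^2$ and $\scp{\xi}{z}=c\sigma_j^2$. From $|D'(h)_k|\leq C|u^+_k|^{p-2}|h_k|$ we get $|\scp{D'(h)}{z}|\leq C2^j\norm{h}$. Hence $\El(\delta)\geq c\min\{\delta/\sigma_j,2^{-j}\sigma_j^2\}$. At $\delta=\sigma_j^3$ this equals $\delta^{2/3+o(1)}$, and $2/3<2/(p+1)$.
\end{remark}

Without sparsity the method still gives the exact error in the Bregman distance. Let $E_D$ and $\El_D$ be defined as in~\eqref{eq:errors} with $D(\uad-u^+)$ in place of the distance. Put
\begin{align*}
P(z)&=J(u^+)-\min_{t\in\R}J(u^++tz),\\
Q_\delta(z)&=\inf\bigl\{D(x):x\in X,\ |\scp{Kx}{Kz}_Y|\geq\delta\norm{Kz}_Y\bigr\},\\
\Lambda(\delta)&=\sup_{z\in X,\ Kz\neq0}\min\{P(z),Q_\delta(z)\}.
\end{align*}

\begin{theorem}\label{thm:bregman}
Let $1<p\leq2$ and let $u^+$ be the minimal solution, sparse or not. With constants depending only on $p$,
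\[
c\Lambda(\delta)\leq\El_D(\delta)\leq E_D(\delta)\leq C\Lambda(\delta)\quad\text{for all }\delta>0.
\]
\end{theorem}
\begin{proof}
Note that $P(z)=\sup_t\bigl(t\scp{\xi}{z}-D(-tz)\bigr)$ and $P(z)\leq J(u^+)$. For the lower bound let $Kz\neq0$ and $\scp{\xi}{z}\geq0$, and take the data of Lemma~\ref{lem:bad}. In the first case of that lemma, $D(h)\geq Q_\delta(z)$. In the second case, convexity and~\eqref{eq:doubling} give for $t\geq0$
\begin{align*}
t\scp{\xi}{z}-D(-tz)&\leq\scp{D'(h)}{-tz}-D(-tz)\\
&\leq\scp{D'(h)}{h}-D(h)\leq D(2h)\leq CD(h).
\end{align*}
For $t<0$ the left-hand side is not positive. So $P(z)\leq CD(h)$, and the lower bound follows.

For the upper bound let $\gamma>\Lambda(\delta)$. Let $|\cdot|$ be the equivalent norm on $X$ with unit ball $\{x:D(x)+D(-x)\leq\gamma\}$. By~\eqref{eq:doubling},
\begin{equation}\label{eq:gauge}
c\gamma|x|^p\leq D(x)\leq C\gamma|x|^2\quad\text{if }|x|\geq1,
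\end{equation}
and $D(x)\leq\gamma$ if $|x|\leq1$. In particular, $D(x)\leq\gamma$ implies $|x|\leq M$ with $M$ depending only on $p$.

Let $Kz\neq0$. If $P(z)<\gamma$, the choice $t=\pm1/|z|$ shows $|\scp{\xi}{z}|\leq2\gamma|z|$. Otherwise $Q_\delta(z)<\gamma$, and hence $\delta\norm{Kz}_Y\leq M|Lz|_*$. So Lemma~\ref{lem:parameter} applies with $r=M$ and $s=2\gamma$. For the resulting parameter and all data, Lemma~\ref{lem:basic} gives $D(h)\leq C\gamma(1+|h|)$. By~\eqref{eq:gauge} this forces $|h|\leq C$, and thus $D(h)\leq C\gamma$.
\end{proof}

\section{Regularization with $p=1$}
\label{sec:p=1}

For $p=1$ the set $S$ may have many elements. Here $\norm{\cdot}$ denotes the norm $J$ of $\ell^1_w$, and $J_0$ is its value on $S$. The key step is that sparsity alone forces a variational source condition.

\begin{lemma}\label{lem:penalty}
If all elements of $S$ are sparse, there is $C$ such that
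\begin{equation}\label{eq:penalty}
J(u)\geq J_0-C\norm{Ku-g^+}_Y\quad\text{for all }u\in\ell^1_w.
\end{equation}
\end{lemma}
\begin{proof}
The set $S$ is convex, closed and bounded. Since $J$ is constant on it, any $u,v\in S$ satisfy $u_kv_k\geq0$ for all $k$. Let $I$ be the union of all supports of elements of $S$, and choose a sequence $u^j\in S$ whose supports cover $I$. Then $u^+=\sum_{j\geq1}2^{-j}u^j$ lies in $S$ and has support $I$. So $I$ is finite.

Put $q(h)=\scp{w\sgn(u^+)}{h}+\norm{h_{I^c}}$. Then $J(u^++h)\geq J_0+q(h)$, with equality if $h$ is small. It suffices to show $q(h)\geq-C\norm{Kh}_Y$. Let $N$ be the kernel of $K$ in $\R^I$. On $N$ the function $q$ is linear and nonnegative, hence zero. So neither $q(h)$ nor $Kh$ changes if an element of $N$ is added to $h$.

Suppose that there are $h^m$ with $q(h^m)<-m\norm{Kh^m}_Y$ for $m=1,2,\dots$ We may assume $h^m_I\perp N$. From $q(h^m)<0$ we get $\norm{h^m_{I^c}}<\norm{h^m_I}$, and we normalize $\norm{h^m_I}=1$. Then $q(h^m)\geq-1$, and so $Kh^m\to0$. A subsequence converges weakly in $\ell^2$ to some $h$. We have $Kh=0$, $\norm{h_I}=1$ and $h_I\perp N$, and Fatou's lemma gives $h\in\ell^1_w$ and $q(h)\leq0$. Hence $u^++th\in S$ for small $t>0$. By the choice of $I$ this forces $h_{I^c}=0$. So $h\in N$ and $h\perp N$, which contradicts $\norm{h_I}=1$.
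\end{proof}

With this lemma we can decide exactly when the rate is linear.

\begin{theorem}\label{thm:p1}
Let $p=1$. The following are equivalent.
\begin{enumerate}
\item[(a)] All minimal solutions are sparse.
\item[(b)] There are $u^+\in S$ and $\theta\in Y$ with $K^*\theta\in w\Sgn(u^+)$.
\item[(c)] There is $C$ such that for all $\alpha,\delta>0$, all data and all minimizers
\[
\dist(\uad,S)\leq C\Bigl(\delta+\alpha+\frac{\delta^2}\alpha\Bigr).
\]
\item[(d)] $\liminf_{\delta\to0}\El(\delta)/\delta<\infty$.
\end{enumerate}
In this case $\El(\delta)\asymp E(\delta)\asymp\delta$, and the rate is attained for $\alpha\asymp\delta$.
\end{theorem}
\begin{proof}
Inequality~\eqref{eq:penalty} says that each $u^+\in S$ minimizes $J(u)+C\norm{Ku-g^+}_Y$. By the sum rule for subdifferentials it implies (b). So (a) implies (b) by Lemma~\ref{lem:penalty}.

Assume (b) and put $\zeta=K^*\theta\in\ell^2$. Since $\zeta_k/w_k\to0$, the set $T=\{k:|\zeta_k|=w_k\}$ is finite and $\sup_{k\notin T}|\zeta_k|/w_k<1$. Hence $R(u)=J(u)-\scp{\zeta}{u}$ satisfies
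\begin{equation}\label{eq:R}
R(u)\geq c\norm{u_{T^c}}+2\sum_{k\in T}\max\{-\zeta_ku_k,0\},
\end{equation}
with equality on $\R^T$. As $R(u^+)=0$, we also have
\begin{equation}\label{eq:JR}
J(u)-J_0=R(u)+\scp{\theta}{Ku-g^+}_Y.
\end{equation}
It follows that
\[
S=\{u\in\R^T:Ku=g^+,\ \zeta_ku_k\geq0\text{ for }k\in T\}.
\]
This proves (a) and shows that $S$ is a polyhedron in $\R^T$. By Hoffman's theorem~\cite{Hoffman}, the distance to a nonempty polyhedron in finite dimensions is at most a constant times the violation of its constraints. Applying this to $u_T$ and using~\eqref{eq:R}, we obtain
\begin{equation}\label{eq:hoffman}
\dist(u,S)\leq C\bigl(\norm{Ku-g^+}_Y+R(u)\bigr)\quad\text{for all }u\in\ell^1_w.
\end{equation}
We finish as in~\cite{BO}. Let $u=\uad$, $r=\norm{Ku-g^\delta}_Y$ and $\rho=\norm{\theta}_Y/2$. From $\Psi(u)\leq\Psi(u^+)$ and~\eqref{eq:JR} we get $r^2+\alpha R(u)\leq\delta^2+2\alpha\rho(r+\delta)$, that is,
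\[
(r-\alpha\rho)^2+\alpha R(u)\leq(\delta+\alpha\rho)^2.
\]
Together with~\eqref{eq:hoffman} this gives (c). The choice $\alpha=\delta$ shows that (c) implies (d).

Assume (d). Fix $u^+\in S$ and $u\in\ell^1_w$ with $r=\norm{Ku-g^+}_Y>0$. For $\delta\leq r$ put $v=u^++\frac\delta r(u-u^+)$ and take the data $g^\delta=Kv$. For every $\alpha$, each minimizer satisfies
\[
J(\uad)\leq J(v)\leq J_0-\tfrac\delta r\bigl(J_0-J(u)\bigr).
\]
Since $\dist(\uad,S)\geq J_0-J(\uad)$, we conclude that $J_0-J(u)\leq r\,\El(\delta)/\delta$. Taking the lower limit gives~\eqref{eq:penalty}, which is trivial for $r=0$. Hence (b) holds. The last claim follows from (c) and Lemma~\ref{lem:linear}.
\end{proof}

\begin{corollary}\label{cor:unique}
If $u^+$ is sparse and is the only minimal solution, then $\norm{\uad-u^+}_{1,w}=\bigO(\delta)$ for $\alpha\asymp\delta$.
\end{corollary}

\begin{remark}[The results of \cite{Lorenz,GHS08,GHS11}]
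The assumptions of~\cite{Lorenz,GHS08} give (b), and the FBI property then makes $S\subset\R^T$ a single point. So their theorems for $p=1$ and linear operators are special cases of Corollary~\ref{cor:unique}. The relation between the source condition and the linear rate at a single solution is due to~\cite{GHS11}. Theorem~\ref{thm:p1} adds that the source condition follows from sparsity alone, that no injectivity or uniqueness is needed, and that the converse holds for any parameter choice. In finite dimensions, where the source condition is automatic, uniqueness was known to suffice; see~\cite{NPVV} for a recent account.
\end{remark}

\begin{remark}[The question of Flemming and Gerth~\cite{FG}]
These authors proved the linear rate for sparse solutions when $K:\ell^1\to Y$ is injective and weak*-to-weak continuous, with $Y$ a Banach space. Non-injective operators had been treated in~\cite{Flemming16} under source-type conditions. Our proof of the equivalence of (a)--(d) also works in the setting of~\cite{FG}: take $\theta\in Y^*$, use weak* limits in Lemma~\ref{lem:penalty}, and note that $\range K^*\subset c_0$. So injectivity can be replaced by (a), and by nothing weaker.

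It is not enough that one minimal solution is sparse, even under the FBI property. Let $w_k=1$ and $n=e_1-\sum_{k\geq2}2^{1-k}e_k$, let $K$ be the orthogonal projection of $\ell^2$ onto $n^\perp$, and let $g^+=Ke_1$. Then $K$ has the FBI property and $S=\{e_1-tn:0\leq t\leq1\}$. Although $e_1\in S$ is sparse, $\El(\delta)/\delta\to\infty$.
\end{remark}

\section{Regularization with $p<1$}
\label{sec:p<1}

We complete the range of exponents with two short arguments for the non-convex case.

\subsection{The case $0<p<1$}

For a unique minimal solution the linear rate is due to Grasmair~\cite{Grasmair10}, see also~\cite{BL}. We include a proof in the form needed here, which allows several minimal solutions and gives the rate in the quasi-norm $\norm{\cdot}_{p,w}$.

\begin{theorem}\label{thm:p<1}
Let $0<p<1$ and let all minimal solutions be sparse. If $\alpha\to0$ and $\delta^{2-p}/\alpha\to0$, then for small $\delta$ every minimizer $\uad$ has the same support as some $u^+\in S$ with
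\[
\norm{\uad-u^+}_{p,w}\leq C(\delta+\alpha).
\]
In particular, $\El(\delta)\asymp E(\delta)\asymp\delta$.
\end{theorem}
\begin{proof}
If the claim failed, there would be a sequence of minimizers with $\delta\to0$ whose $n$-th term violates it for $C=n$. By Theorem~\ref{thm:conv} it therefore suffices to treat minimizers $u=\uad$ which converge to some $u^+\in S$.

Let $I=\supp u^+$. The restriction $K_I$ of $K$ to $\R^I$ is injective, because $J$ is strictly concave on $\R^I$ near $u^+$. Let $\Pi$ be the orthogonal projection onto $K\R^I$ and $\Pi^\perp$ its complement. Put $y=g^\delta-g^+$ and $r=\norm{u_{I^c}}_{p,w}$, so that $r\to0$ and $\norm{Ku_{I^c}}_Y\leq Cr$. Define $\tilde u\in\R^I$ by $K\tilde u=\Pi Ku$. Then $\norm{\tilde u-u_I}_2\leq Cr$. As $J$ is Lipschitz continuous on $\R^I$ near $u^+$, we get $J(\tilde u)\leq J(u)-r^p+Cr$. Moreover
\begin{align*}
\norm{K\tilde u-g^\delta}_Y^2-\norm{Ku-g^\delta}_Y^2&=\norm{\Pi^\perp y}_Y^2-\norm{\Pi^\perp(Ku_{I^c}-y)}_Y^2\\
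&\leq\min\{\delta^2,C\delta r\}\leq C\delta^{2-p}r^p.
\end{align*}
So $\Psi(u)\leq\Psi(\tilde u)$ implies $\alpha(r^p-Cr)\leq C\delta^{2-p}r^p$, and eventually $r=0$. Then $\supp u=I$, and the optimality condition on $\R^I$ reads $K_I^*K_I(u-u^+)=K_I^*y+\bigO(\alpha)$. This gives the estimate. For the last claim take $\alpha=\delta$ and use Lemma~\ref{lem:linear}.
\end{proof}

\subsection{The case $p=0$}

Here we take $w_k=1$, so that $J(u)$ counts the nonzero entries of $u$. Minimizers may fail to exist, see~\cite{Lorenz}. Let $u^+$ be a solution whose support $I$ has $m$ elements, and put
\[
\rho=\inf\{\norm{Ku-g^+}_Y:J(u)\leq m,\ \supp u\neq I\}.
\]

\begin{proposition}\label{prop:p0}
Let $\rho>0$, $\delta^2<\alpha$ and $\delta+\sqrt{\delta^2+\alpha m}<\rho$. Then $\Psi$ has a unique minimizer, namely the least squares solution in $\R^I$, and $\norm{\uad-u^+}_2\leq C\delta$.

If $\rho=0$, then for every $\delta>0$ there are data such that for every $\alpha$ either $\Psi$ has no minimizer, or some minimizer satisfies $\norm{\uad-u^+}_2\geq\min_{k\in I}|u^+_k|$.
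\end{proposition}
\begin{proof}
Let $\rho>0$. Then $K$ is injective on $\R^I$, since otherwise a solution with smaller support would exist. If $\Psi(u)\leq\Psi(u^+)$, then $\Psi(u)\leq\delta^2+\alpha m$. Hence $J(u)\leq m$ and $\norm{Ku-g^+}_Y<\rho$, so $\supp u=I$. This applies in particular to the least squares solution in $\R^I$, which is therefore the only minimizer. It differs from $u^+$ by $\bigO(\delta)$.

Let $\rho=0$. Choose $v$ with $J(v)\leq m$, $\supp v\neq I$ and $\norm{Kv-g^+}_Y\leq\delta$, and take $g^\delta=Kv$. If a minimizer has no zero entry in $I$, then the minimum is at least $\alpha m\geq\Psi(v)$, and $v$ is a minimizer too. So whenever a minimizer exists, there is one with a zero entry in $I$.
\end{proof}

\begin{remark}[Coherence]
Lorenz~\cite{Lorenz} conjectured that regularization is possible if the columns $Ke_k$ have small coherence. Suppose that they are nonzero and that
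\[
\chi=\sup_{j\neq k}\frac{|\scp{Ke_j}{Ke_k}_Y|}{\norm{Ke_j}_Y\norm{Ke_k}_Y}<\frac1{2m-1}.
\]
As in~\cite{DET}, Gershgorin's theorem gives $\norm{Kh}_Y^2\geq(1-(2m-1)\chi)\sum_k\norm{Ke_k}_Y^2h_k^2$ whenever $J(h)\leq2m$. Every $u$ in the definition of $\rho$ has a zero entry in $I$, so $h=u-u^+$ shows $\rho>0$. This confirms the conjecture for $p=0$. For $0<p<1$, Theorem~\ref{thm:conv} shows that no condition on the coherence is needed.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

If the minimal solutions are sparse, the worst-case error in the (quasi-)norm of the penalty is now known up to constants for every bounded operator. It is $\delta$ for $0<p\leq1$ and $\Phi(\delta)$ for $1<p\leq2$, and no choice of the parameter improves on it. For $p\leq1$ the operator affects only the constant. For $p>1$ the rate can be arbitrarily slow, each H\"older rate up to $\delta^{2/(p+1)}$ is equivalent to a source condition, and this last rate is the limit unless the range is closed.

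Some questions remain. For $p<2$ and solutions which are not sparse we have not determined the error in norm. Theorem~\ref{thm:bregman} gives it in the Bregman distance when $p>1$, and Remark~\ref{rem:nonsparse} shows that $\Phi$ is not the answer in norm; for $p=1$ upper bounds are given in~\cite{BFH,FG}. In the 2-norm our exponents are optimal over all operators, but a particular operator may do better. Finally, the parameter in Theorem~\ref{thm:exact} depends on $u^+$, and we do not know an a posteriori rule which always attains $\Phi(\delta)$.

\end{document}
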